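\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\sq}{\mathbin{\square}}
\numberwithin{equation}{section}
\title{\large\bfseries Stable Reconstruction of Token Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a large connected graph is determined by a corrupted copy of its token graph. For every fixed $k\ge2$, the $k$-token graphs of two nonisomorphic connected graphs of order $n$ have edit distance $\Omega(n^{k-1})$. This order is best possible, because one edge of the root accounts for $\binom{n-2}{k-1}$ token edges. For connected roots, the result extends the two-token reconstruction theorem of Luo and Hu to approximate isomorphisms and to any fixed number of tokens. We also show that for disconnected roots the bound fails by a power of $n$.
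\end{abstract}

\section{Introduction}
Graphs are finite and simple throughout. The $k$-token graph $F_k(G)$ has the $k$-subsets of $V(G)$ as vertices, and two of these \emph{configurations} are adjacent when their symmetric difference is an edge of the \emph{root} $G$. For graphs $X,Y$ of equal order, the \emph{edit distance} $\ed(X,Y)$ is the least number of edge insertions and deletions that turn $X$ into a graph isomorphic to $Y$.

Fabila-Monroy et al.\ \cite{tokens} conjectured that $F_k(G)$ determines $G$. Fabila-Monroy and Trujillo-Negrete \cite{free} proved this for connected graphs without an induced $C_4$ or diamond, and Luo \cite{almost} proved it for almost every graph. Luo and Hu \cite[Theorem~1.1]{two} then settled the case $k=2$: nonisomorphic graphs of order at least three have nonisomorphic two-token graphs. In terms of edit distance, each of these results gives the lower bound one.

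A token graph contains $\binom{n-2}{k-1}$ copies of each edge of an $n$-vertex root. It is therefore natural to ask how many errors it can absorb while still determining the root. Recovery from errors has been studied for Cartesian products \cite{approx} and tensor products \cite{tensor}. For token graphs we determine the order of magnitude.

\begin{theorem}[Stable reconstruction]\label{thm:main}
For every $k\ge2$ there are $c_k>0$ and $n_k$ such that, for connected graphs $G,H$ of common order $n\ge n_k$,
\[
 \ed\bigl(F_k(G),F_k(H)\bigr)<c_k\,n^{k-1}\quad\Longrightarrow\quad G\cong H .
\]
One may take $n_2=3$.
\end{theorem}

The token graphs of $P_n$ and $C_n$ have edit distance $\binom{n-2}{k-1}$. Thus the least distance between the $k$-token graphs of nonisomorphic connected graphs is $\Theta(n^{k-1})$. Connectedness cannot be dropped.

\begin{theorem}[Disconnected roots]\label{thm:disconnected}
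For every $k\ge2$ and infinitely many $n$, there are nonisomorphic graphs $G,H$ of order $n$ with
$\ed(F_k(G),F_k(H))\le n^{k-1-1/129}$.
\end{theorem}

Even an exact isomorphism of token graphs need not be induced by a map of the roots. Twin cuts give additional automorphisms \cite{twincuts,untwisting}, and so do Cartesian decompositions when $k=2$ \cite{cartesian,two}. Both appear in the proof. A further difficulty is that $c_kn^{k-1}$ errors can reach every configuration with two tokens on a prescribed small part of the root.

We therefore work with \emph{lines}, obtained by fixing $k-1$ tokens at typical vertices and moving the last one. A typical line meets no error. Section~\ref{sec:squares} restricts the 4-cycles along such a line, and Section~\ref{sec:transport} uses this to follow individual tokens. Roots with many twin pairs or long paths of degree-two vertices are treated in Section~\ref{sec:twins}. For the remaining roots and $k\ge3$, a counting argument shows that suitable lines of $G$ are lines of $H$ (Section~\ref{sec:three}). For $k=2$, a line can fail to have this form, but it then exhibits $G$ and $H$ as products of the same two factors (Section~\ref{sec:two}). The theorem of Luo and Hu is used only to cover the small orders when $k=2$.

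We do not determine whether the least distance for connected roots is exactly $\binom{n-2}{k-1}$. The proof also requires $k$ to be fixed as $n$ grows.

\section{Token identities and errors}\label{sec:identities}
We write $u\sim v$ for adjacency, $A(u,v)$ for its indicator, $d$ for degree and $\codeg$ for the number of common neighbours. Write $Sx$ or $S+x$ for $S\cup\{x\}$. Two configurations $P,Q$ are \emph{short} if $|P\setminus Q|=1$ and \emph{long} if $|P\setminus Q|=2$. No other distinct configurations have a common neighbour.

\begin{lemma}[{\cite[Lemma~5]{untwisting}}]\label{lem:cn}
If $P\triangle Q=\{u,v\}$, then $P,Q$ have one common neighbour for each common neighbour $c$ of $u,v$. It is $(P\cap Q)+c$ if $c\notin P$, and $(P\cup Q)-c$ otherwise. If $P,Q$ are long, they have two common neighbours for each perfect matching between $P\setminus Q$ and $Q\setminus P$. All of these contain $P\cap Q$ and lie in $P\cup Q$.
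\end{lemma}

We use this lemma constantly, often without reference. For a $(k-2)$-set $U$, let $e(U)$ count the edges leaving $U$, and put $\beta(u)=|N(u)\setminus U|-|N(u)\cap U|$. Counting the edges leaving $Uuv$ gives
\begin{equation}\label{eq:degree}
 d(Uuv)=e(U)+\beta(u)+\beta(v)-2A(u,v).
\end{equation}
A \emph{move} $u\to v$ has source $u$ and target $v$, and is called a \emph{move of $u$}. Two moves at a configuration are \emph{disjoint} if their sources differ and their targets differ. They then span a \emph{commuting square}. A \emph{hole square} consists of the four placements of three tokens on an induced 4-cycle, the other tokens being fixed.

Until the end of Section~\ref{sec:completion}, fix $k\ge2$ and a sequence of pairs $G,H$ of connected graphs of order $n\to\infty$ with
\begin{equation}\label{eq:setting}
 \ed(F_k(G),F_k(H))=o(n^{k-1}).
\end{equation}
We will show that $G\cong H$ for some terms of the sequence, and we pass to subsequences freely. The roles of $G$ and $H$ are symmetric. Since $|E(F_k(G))|=\binom{n-2}{k-1}|E(G)|$, we may assume that
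\begin{equation}\label{eq:edges}
 |E(G)|=|E(H)|.
\end{equation}
A vertex set is \emph{large} if it has size $\Omega(n)$. \emph{Almost all} $j$-sets means all but $o(n^j)$.

Identify the vertex sets of the two token graphs by a bijection attaining \eqref{eq:setting}, and call their elements \emph{points}. A point $P$ has a $G$-set $P_G$ and an $H$-set $P_H$. We name it by its $G$-set, or by its $H$-set in square brackets. Inside brackets we often omit the tokens common to all points under discussion. An \emph{error} is a pair of points adjacent in exactly one of the two graphs. A point is \emph{clean} if it lies in no error. Each move at a clean point has a description in $G$ and a description in $H$, and two clean points have the same common neighbours in both graphs.

For a set $\mathcal E$ of points, let $\mathcal E^+$ consist of the points $P$ with
\[
 P_G\subseteq\bigcup_{Q\in\mathcal E}Q_G\qquad\text{or}\qquad P_H\subseteq\bigcup_{Q\in\mathcal E}Q_H .
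\]
A pair $\mathcal E$ \emph{covers} the points of $\mathcal E^{++}$. A point is \emph{safe} if no error covers it. Safe points are clean, and only $o(n^{k-1})$ points are unsafe.

For a $(k-1)$-set $S\subseteq V(G)$, the \emph{line} $L=L_S=\{Sx:x\notin S\}$ induces a copy of $G-S$. Lines of $H$ are written $L'_T$. A move at a point of $L$ is \emph{inner} if it stays in $L$, and \emph{outer} otherwise. An outer move leads from $Sx$ to a point $S-s+c+x$, whose only possible neighbours in $L$ are $Sx$ and $Sc$. Almost every line has the following properties.
\begin{enumerate}
\item[(G1)] Every point of $L$ is safe.
\item[(G2)] If $s\in S$ and $y,z\in N(s)\setminus S$ are distinct with $\codeg(y,z)\le4$, then $S-s+y+z$ is clean.
\end{enumerate}
Indeed, each unsafe point violates these conditions for only $O(1)$ sets $S$.

\section{Squares on a typical line}\label{sec:squares}

\begin{lemma}\label{lem:diagonals}
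Let $(P,P_1,R_1,R)$ be a commuting square in one of the two graphs. Suppose that $P,P_1$ are safe and $P\in\{R,R_1\}^+$. Then it is an induced 4-cycle in both graphs, and each diagonal has the same common neighbours in both.
\end{lemma}
\begin{proof}
The pair $\{R,R_1\}$ covers $P$, which proves the first assertion. A neighbour $M$ of $P$ retains the source of at least one of the two commuting moves. Hence $\{M,R_1\}^+$ contains $P_1$ or $R$, and $\{M,R_1\}$ covers $P_1$ or $P$. It is therefore not an error. Similarly, $\{M,R\}$ covers $P$ for every neighbour $M$ of $P_1$.
\end{proof}

Call a 4-cycle \emph{mixed} if it is a commuting square in one graph and a hole square in the other.

\begin{lemma}\label{lem:mixed}
Almost every line contains no edge of a mixed square.
\end{lemma}
\begin{proof}
We show that only $o(n^{k-1})$ mixed squares have two consecutive safe corners. By symmetry, write such a square as
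\[
 P=Usx=[h_2h_3h_4],\quad P_1=Usy=[h_1h_3h_4],\quad R_1=Ucy=[h_1h_2h_4],\quad R=Ucx=[h_1h_2h_3],
\]
where $h_1h_2h_3h_4$ is an induced cycle of $H$. Lemma~\ref{lem:diagonals} gives $\codeg(h_1,h_3)\le4$ and $\codeg(h_2,h_4)\le4$. For an unoccupied neighbour $u$ of $h_3$, put
\[
 M_1=[h_2h_4u],\qquad M_2=[h_1h_4u],\qquad M_4=[h_1h_2u].
\]
Any corner, and any point $M_1$, determines the square up to $O(1)$ choices. We may therefore assume that all four corners and all points $M_1$ are safe. Only $O(n^{k-2})$ of the squares have $d(h_3)\le3k+6$, or have a further token on a common neighbour of $h_2,h_4$. Discard these as well. We claim that no square remains.

Choose $u\not\sim h_1$ so that $M_2\ne Usc$, $M_4\ne Uxy$, and the target in $G$ of the move $P\to M_1$ is neither $y$ nor $c$. At most $3k+6$ neighbours of $h_3$ are occupied or excluded. Exchanging $P_1$ and $R$ if necessary, assume that this is not a move of $s$. Since $u\not\sim h_1$, the only common neighbours of $M_1,R$ are $P,M_4$. Hence $M_4=M_1-s+c$.

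Suppose that the $G$-set of $M_2$ contains $s$ and avoids $c$. Then $M_3=M_2-s+c$ differs from $M_1$ and is adjacent in $F_k(G)$ to $M_2,M_4,R_1$. Its $H$-set contains $h_2$ or $h_4$, say $h_2$; the other case is symmetric. The pair $\{M_3,M_2\}$ covers $R_1$, so it is also an edge of $F_k(H)$. Thus $M_3$ arises from $[h_1h_2h_4u]$ by deleting a neighbour $t$ of $h_2$. Since $M_3\ne M_1,M_4,R_1$, the vertex $t$ is one of the omitted tokens. Now $M_3$ also contains $h_4$, and the same argument gives $t\sim h_4$. Such squares were discarded.

Otherwise $M_1,P_1$ are short in $G$, because $M_2$ is a common neighbour. So $M_1=Usx'$ with $x'\sim x$. As $M_2\ne Usc$, we have $M_2=Ux'y$ and $s\sim y$. The point $Z=Uxy$ is then adjacent in $F_k(G)$ to $P$ and $M_2$. Its $H$-set contains $h_2$ or $h_3$, so $\{Z,M_2\}$ covers $R_1$ or $P_1$. Hence $P,M_2$ have the three common neighbours $P_1,M_1,Z$ in $F_k(H)$. They have only two, because $h_1\not\sim h_3$.
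\end{proof}

Vertices $s,x$ are \emph{twins} if $N(s)-x=N(x)-s$. Call $s$ \emph{paired} if it has a twin $s^*$ such that $N(y)\cap N(z)=\{s,s^*\}$ for some nonadjacent $y,z$. The twin is then unique. Let $S^*$ be the set of twins of the paired vertices in $S$. The next lemma is an error-tolerant form of part of \cite[Theorem~1]{untwisting}.

\begin{lemma}\label{lem:wall}
The following holds for almost every $S$. Let $s\in S$, $U=S-s$, $y,z\in N(s)\setminus S$ and $x\notin S$. If $(Sy,Sx,Sz,Uyz)$ is a commuting square of $F_k(H)$, then $s$ is paired and $x=s^*$.
\end{lemma}
\begin{proof}
Assume (G1) and (G2). Write $Sx=[ab]$, $Sy=[ap]$, $Sz=[bq]$ and $R=Uyz=[pq]$. Since $Sy,Sz$ are long in $H$, we have $y\not\sim z$ and $\codeg(y,z)\in\{2,4\}$. So $R$ is clean. The points $Sx,R$ have four common neighbours, whence $a\sim p$, $b\sim q$ and
\[
 \{[bp],[aq]\}=\{Uxy,Uxz\}.
\]
If $\codeg(y,z)=4$, then $[bp]$ has the three neighbours $Sx,Sy,Sz$ in $L$. Thus $N(y)\cap N(z)=\{s,x\}$. Counting the neighbours of $Sy$ among $[bp],[aq]$ gives $A(s,x)=A(a,b)+A(p,q)$. Evaluating $d(Sy)+d(Sz)-d(Sx)-d(R)$ in both graphs by \eqref{eq:degree} now gives
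\begin{equation}\label{eq:beta}
 \beta(s)=\beta(x).
\end{equation}

\emph{Step 1: every $u\in N(x)\setminus S$ is adjacent to $s$.}
Suppose that $u\not\sim s$. In $H$, the move $m$ from $Sx$ to $Su$ is neither $a\to p$ nor $b\to q$, as these are outer. It is therefore disjoint from $b\to p$ or from $a\to q$, say from $b\to p$. Let $M$ be the result of both moves. As a common neighbour of $Su,Sy$, it is $Su_1$ or $S-s_2+u+y$, with $s_2\ne s$. It is clean by (G1) and (G2). The point $M'=M-s+z$ is a common neighbour of $M$ and $R$, and it is adjacent to neither $Su$ nor $Sx$.

The $H$-sets of $M,R$ contain $p$ and avoid $b$. Suppose first that the $H$-set of $M'$ does not. Then $M,R$ are short in $H$, so $m$ is $a\to r$ or $t\to q$. In the first case $M'$ is $[bp]$ or $[rq]$. In the second case, displaying the token $t$, it is $[taq]$ or $[bpq]$. Each of these is adjacent to $Sx$ or $Su$, a contradiction.

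We may therefore apply $p\to b$ to the path $M,M',R$. This gives a path $Su,M'',Sz$ with $M''\ne M$. So $M''$ is $Su_2$ or $S-s_3+u+z$, with $s_3\ne s$. If both $s_2,s_3$ occur, they differ because $\codeg(y,z)=2$. The $G$-sets of $M',M''$ together contain $Sz$, so these points are also adjacent in $F_k(G)$. Hence $M''-s\subseteq M'$. This excludes $s_2$, so $M=Su_1$ and $M'=Uu_1z$. It then forces $M''\in\{M,Sz\}$, a contradiction.

\emph{Step 2: the neighbours in $U$.}
Put $\Delta=(N(s)\triangle N(x))\setminus\{s,x\}$. Step~1 and \eqref{eq:beta} give $|\Delta\setminus U|\le|\Delta\cap U|$. Thus $|\Delta|\le2k$, and $\Delta$ is empty unless it meets $U$.

Fix $s$. List the vertices $x_i$ for which $|\Delta|\le2k$ and $N(y_i)\cap N(z_i)=\{s,x_i\}$ for some $y_i,z_i$. The set $\{y_i,z_i\}$ is disjoint from $N(s)\setminus N(x_j)$ exactly when $i=j$. By Bollob\'as's theorem \cite{bollobas}, a family of set pairs with this property and sizes at most $\kappa,\lambda$ has at most $\binom{\kappa+\lambda}{\kappa}$ members. So the union of the possible sets $\Delta$ has size $O(1)$ and depends only on $s$. For almost every $S$ and every $s\in S$, it is disjoint from $S$. Then $\Delta=\varnothing$.
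\end{proof}

A line is \emph{good} if it satisfies (G1), (G2) and the conclusions of Lemmas~\ref{lem:mixed} and~\ref{lem:wall}. Almost all lines of either graph are good. A good line $L_S$ is \emph{ordinary} if $S$ contains no paired vertex.

\section{Transport of moves}\label{sec:transport}
In the next three lemmas, $P=Sx$ and $P_1=Sy$ are adjacent points of a good line $L$, and $a\to a_1$ is the move from $P$ to $P_1$ in $H$. The $H$-token that moves is the \emph{mover}, and we regard it as the same token at both ends. The other $H$-tokens are \emph{stationary}. For stationary $t$, put $h_t=[P_H+a_1-t]$.

\begin{lemma}\label{lem:transport}
Suppose that $x,y\notin S^*$.
\begin{enumerate}
\item[(a)] A move of $H$ available at both $P$ and $P_1$ is inner at both, or is a move of the same $s\in S$ at both.
\item[(b)] A move $s\to c$ of $G$ available at both points is made by the same $H$-token at both, with one possible exception. Up to exchanging the ends, the exceptional move is made by a stationary $t$ at $P$ and by the mover at $P_1$, and $s\sim x$, $t\sim a$, $Sc=h_t$.
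\end{enumerate}
\end{lemma}
\begin{proof}
The move gives a commuting square $(P,P_1,R_1,R)$ in one graph. In the other graph, write the moves $P\to P_1$, $P\to R$, $P_1\to R_1$ as $b\to b_1$, $p\to r$, $p_1\to r_1$, and use the sets of that graph. Suppose that $p,p_1$ are different tokens. Exchanging the ends, assume $p\ne b$. Then $p\in R_1$, so $P\subseteq R\cup R_1$. Lemma~\ref{lem:diagonals} applies, and $R_1\setminus R=\{p\}$.

If $p_1\ne b_1$, this forces $r=b_1$, $r_1=b$ and $p\sim p_1$, so the square is mixed. Hence $p_1=b_1$, which forces $r_1=r$ and $p\sim b$. In (a), the square is now $(Sx,Sy,Sr,S-p+x+r)$. Lemma~\ref{lem:wall} gives $y\in S^*$, contrary to hypothesis.

In (b), the points $P_1=[a_1p]$ and $R=[ar]$ have four common neighbours in $F_k(H)$, hence also in $F_k(G)$. So $s\sim x$, $c\sim y$ and $Sc\in\{[a_1r],[aa_1]\}$. If $Sc=[a_1r]$, then $(Sx,Sy,Sc,R)$ is a commuting square of $F_k(H)$, and again $y\in S^*$. Thus $Sc=h_p$.
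\end{proof}

For the rest of this section $L$ is ordinary, so the lemma applies to every edge. In particular, two inner moves that are disjoint in $H$ span a square inside $L$.

\begin{lemma}\label{lem:block}
Let $s\in S$, let $t$ be stationary, and consider moves at $P$.
\begin{enumerate}
\item[(a)] If $s\to y$ is a move of $t$, then $t\sim a_1$, and $t\to a_1$ is inner or is a move of $s$.
\item[(b)] If $t\to a_1$ is a move of $s$, then $s\sim y$, and $s\to y$ is a move of $t$.
\item[(c)] If $s\sim x$ in (a), or $t\sim a$ in (b), then the two moves coincide, and both $s\sim x$ and $t\sim a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $g=S-s+x+y$. In (c), the move leads to a common neighbour of $P,P_1$ that avoids $s$ and $t$. This point must equal both $g$ and $h_t$, which proves (c).

Let $\mathcal N(P)$ consist of the neighbours reached by a move that is both a move of $s$ and a move of $t$. Unless the exception in Lemma~\ref{lem:transport}(b) occurs for $s,t$, the two parts of that lemma give
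\[
 \mathbf 1_{g\in\mathcal N(P)}-\mathbf 1_{g\in\mathcal N(P_1)}
 =|\mathcal N(P)|-|\mathcal N(P_1)|
 =\mathbf 1_{h_t\in\mathcal N(P)}-\mathbf 1_{h_t\in\mathcal N(P_1)}.
\]
In (b) there is no exception, because $h_t\notin L$. We may assume $t\not\sim a$, so the right side is one and $g\in\mathcal N(P)$. In (a) we may assume $s\not\sim x$. An exception must then have its ends exchanged, which gives $t\sim a_1$ and $h_t\in L$. If there is none, the left side is one and $h_t\in\mathcal N(P)$.
\end{proof}

\begin{lemma}\label{lem:third}
If a stationary $t$ is adjacent to $a_1$ and $t\to a_1$ is outer at $P$, then every inner move at $P$ is a move of $a$ or of $t$.
\end{lemma}
\begin{proof}
Let $t\to a_1$ be a move of $s$, put $U=S-s$, and let $q\to r$ be inner with $q\ne a,t$. Below we transport moves $s\to c$ for which $Sc$ contains $t$, so no exception occurs.

Suppose that $r=a_1$, and let this move lead to $Sz$. By Lemma~\ref{lem:block}(b), the move $s\to z$ is made by $t$ at $P$, and hence at $P_1$. So the common neighbour $Uyz$ of $Sy,Sz$ avoids $t$, and therefore equals $h_t$. But $h_t$ is adjacent to $P$ and $Uyz$ is not.

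If $r\ne a_1$, the move $q\to r$ takes $P,P_1$ to an edge $Sx',Sy'$ of $L$. At $Sx'$ the move $t\to a_1$ is again a move of $s$. Thus $s\to y'$ is made by $t$ at $Sx'$, hence at $P$ and at $P_1$. Also $s\sim y$. Lemma~\ref{lem:block}(c) for the edge $P_1,Sy'$ shows that $t\sim q$ and that $t\to r$ is a move of $s$ at $P_1$. The same holds at $P$, and part (c) for the edge $P,Sx'$ gives $s\sim x$. Now $Uxy'$ is a common neighbour of $P,Sy'$ that avoids $t$. This is impossible, since these points are long in $H$ and both contain $t$.
\end{proof}

\begin{lemma}\label{lem:hexagon}
Let $P_0=[a_0t]$, $P=[at]$, $P_1=[a_1t]$ be a path in $L$, with $t\sim a$. If every inner move at $P_0$ is a move of $a_0$, then $t\to a$ is outer at $P_1$.
\end{lemma}
\begin{proof}
Write the path as $Sx_0,Sx,Sx_1$, and suppose that $Q=[aa_1]$ equals $Su$. The outer neighbour $R_0=[aa_0]$ of $P_0$ has the form $Uzx_0$, where $U=S-s$ and $z\sim s$. By Lemma~\ref{lem:block}(b), $s\to x$ is a move of $t$ at $P_0$. The point $R_1=[a_0a_1]$ is adjacent to $Q$ and $R_0$ in both graphs, because $\{R_0,R_1\}$ covers $Q$.

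If $s\sim x_0$ or $t\sim a_0$, Lemma~\ref{lem:block}(c) gives $z=x$ and $t\sim a_0$. Then $R_1$ is a common neighbour of $Sx_1$, $Su$ and $Uxx_0$. Only $P$ and $P_0$ could be such a point, and they contain $t$. Hence $s\not\sim x_0$ and $t\not\sim a_0$. Also $u\not\sim x_0$, since $Q,P_0$ are long in $H$.

As $Q=Usu$ and $R_0$ have a common neighbour, it follows that $u=z$. So $R_1$ corresponds to a common neighbour $c$ of $s,x_0$. If $c\notin S$, then $R_1=Uuc$ is adjacent to the inner neighbour $Sc=[a_2t]$ of $P_0$. Since $a_2\ne a_0$, this requires $t\sim a_0$.

Thus $c\in S$, and at $Q$ the move $c\to x_0$ is $a\to a_0$. Transport it along $Q,P_1,P$. None of these points contains $a_0$, whereas $Sx_0$ does, so no exception occurs. At $P$ the move is therefore made by $t$. Lemma~\ref{lem:block}(a) for the edge $P,P_0$ gives $t\sim a_0$, a contradiction.
\end{proof}

Call an edge of $L$ \emph{plain} if every inner move at either end is made by its mover.

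\begin{corollary}\label{cor:plain}
A component of $L$ with a plain edge lies in a line of $H$. If moreover $G-S$ is connected, then $L$ is a line of $H$.
\end{corollary}
\begin{proof}
Let $P_0P$ be plain. Any other edge $PP_1$ of $L$ has the same mover, say $a\to a_1$. By Lemma~\ref{lem:transport}(a), an inner move of another token at $P_1$ has target $a$, and Lemma~\ref{lem:hexagon} excludes this. So all edges of the component are plain and have the same stationary tokens. All lines have the same size, which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:finish}
Let $P=\{s_1,\dots,s_k\}$ be a clique or an independent set of $G$. Suppose that, for each $S=P-s_i$, the graph $G-S$ is connected and $L_S$ is ordinary with a plain edge. Then $G\cong H$.
\end{proposition}
\begin{proof}
The $k$ lines through $P$ are distinct lines of $H$. So we can write $P=[t_1\cdots t_k]$, where $s_i$ and $t_i$ have the same moves. Take $S=P-s_k$ and $T=\{t_1,\dots,t_{k-1}\}$. Define a bijection $\sigma$ by $\sigma(s_i)=t_i$ and $Sx=[T\sigma(x)]$. It is an isomorphism from $G-S$ to $H-T$.

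Let $i<k$ and $y\notin P$, and choose a path from $s_k$ to $y$ in $G-S$. Transport along it has no exceptions, because no $h_t$ lies in $L=L'_T$. If $s_i\sim y$, transport $s_i\to y$ to the penultimate vertex; Lemma~\ref{lem:block}(a) gives $t_i\sim\sigma(y)$. The converse follows by transporting $t_i\to\sigma(y)$ and using part (b). Thus $\sigma$ preserves adjacency and nonadjacency for all pairs not contained in $P$. By \eqref{eq:edges}, $P$ and $\sigma(P)$ span equally many edges. Since $P$ spans all possible edges or none, $\sigma$ is an isomorphism.
\end{proof}

\section{Twin pairs and bare paths}\label{sec:twins}
For each paired vertex $x$, fix nonadjacent \emph{witnesses} $y,z$ with $N(y)\cap N(z)=\{x,x^*\}$.

\begin{lemma}\label{lem:twinstart}
Suppose that the paired vertices of $G$ form a large set. There is a large set $A=A^*$ of them such that, for almost all $S\subseteq A$ and $x\in A$, the points $Sx,Sx^*$ are short in $H$, and every inner move at $Sx$ is a move of the $H$-token $t_x$ absent from $Sx^*$.
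\end{lemma}
\begin{proof}
Choose $A$ so that its degrees are bounded or tend uniformly to infinity. Let $L_S$ be good and $x\notin S\cup S^*$. Each inner move at $Sx$ leads to $Sx^*$ or to a neighbour of it. So if $Sx^*$ arises by replacing $t_x$ with $r_x$, every inner move at $Sx$ has source $t_x$ or target $r_x$.

\emph{Bounded degrees.}
The $H$-tokens of $Sx$ and $Sx^*$ have degree at most a constant $M$. In almost all points, no two $H$-tokens of degree at most $M$ are adjacent or have a common neighbour of degree at most $M$. Assume this for $Sx,Sx^*$. If they are short, the assertion follows from Lemma~\ref{lem:cn}. Otherwise $Sx=[ab]$ and $Sx^*=[pq]$ have exactly two common neighbours, so $N(x)=\{y,z\}$. By connectedness one witness, say $y$, has a neighbour $u\ne x,x^*$, which we fix in terms of $x$. We may assume $u,y,z\notin S$. Since $a\not\sim b$ and $p\not\sim q$, the move $Sy\to Su$ is disjoint in $H$ from the move to $Sx$ or the move to $Sx^*$. Hence $\codeg(u,x)$ is even. This makes $u$ a third common neighbour of $y,z$, a contradiction.

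\emph{Unbounded degrees.}
The points $Sx,Sx^*$ are short because their codegree exceeds four. Call $u\in N(x)\setminus(S\cup S^*\cup\{x^*\})$ \emph{direct} for $x$ if $Sx\to Su$ is a move of $t_x$. All but $O(1)$ neighbours are direct. By double counting, almost every $x\in A$ has a direct neighbour $u$ that is direct for more than $2k+2$ vertices.

At $Su$, let $w$ be the mover of the edge $Su,Sx$. By Lemma~\ref{lem:transport}(a), an inner move of any other token has target $t_x$ or $r_x$. There are at most $2k$ such moves. So $u$ is direct for some $x_2\ne x,x^*$ such that $Su\to Sx_2$ is a move of $w$. The points $Sx,Sx^*,Sx_2,Sx_2^*$ lie on one line of $H$, so $t_x,r_x,t_{x_2},r_{x_2}$ are distinct. Applying the restriction on targets to $x_2$ as well shows that only $w$ has inner moves at $Su$. An inner move of another token to $r_x$ at $Sx$ would also be inner at $Su$, so there is none.
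\end{proof}

\begin{proposition}\label{prop:twins}
If the paired vertices of $G$ form a large set, then $G\cong H$.
\end{proposition}
\begin{proof}
\emph{Step 1: find corresponding pairs in $H$.}
Take $P=\{s_1,\dots,s_k\}\subseteq A$, and let $g_i$ transpose $s_i,s_i^*$. For almost every choice, the $k$ pairs are disjoint and avoid the witnesses $y_i,z_i$. We may also assume that, at all $2^k$ translates of $P$, the lines of both graphs are good, Lemma~\ref{lem:twinstart} applies to every token, and every $H$-token has a move. At each translate, the $G$-tokens then correspond bijectively to the $H$-tokens with the same moves.

Write $P=[t_1\cdots t_k]$ accordingly, and let $g_iP$ arise by replacing $t_i$ with $t_i^*$. The moves $s_i\to y_i,z_i$ are moves $t_i\to y_i',z_i'$. Comparing the resulting points gives $y_i'\not\sim z_i'$ and
\begin{equation}\label{eq:witness}
 N(y_i')\cap N(z_i')=\{t_i,t_i^*\}.
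\end{equation}
If $t_i^*=t_j^*$ with $j\ne i$, the moves from $t_j^*$ to $y_i',z_i'$ at $g_jP$ lead to neighbours of $P$. Then $t_j\sim y_i',z_i'$, contrary to \eqref{eq:witness}. So the $t_i^*$ are distinct. The point $g_ig_jP$ contains $t_i^*,t_j^*$ and is short in $H$ with both $g_iP$ and $g_jP$. Hence it arises by making both replacements. Applying this at each translate shows that $g_i$ acts on their $H$-sets as the transposition of $t_i,t_i^*$. We denote this transposition by $g_i$ as well.

Any neighbour $r\ne t_i^*$ of $t_i$ is unoccupied in some translate $Q$ containing $t_i$. There the move $t_i\to r$ leads to a neighbour of $g_iQ$, so $r\sim t_i^*$. By symmetry $t_i,t_i^*$ are twins, and $t_i$ is paired. The adjacency of $P,g_iP$ and the codegree of $P,g_ig_jP$ give
\begin{equation}\label{eq:pairs}
 A(s_i,s_i^*)=A(t_i,t_i^*),\qquad A(s_i,s_j)=A(t_i,t_j).
\end{equation}

Put $S=P-s_k$, $T=\{t_1,\dots,t_{k-1}\}$ and $\Gamma=\langle g_1,\dots,g_{k-1}\rangle$. Let $V_0=V(G)\setminus(S\cup S^*)$ and $W_0=V(H)\setminus(T\cup T^*)$. Fix in advance a shortest path for every ordered pair of vertices. For almost every $P$, the last two vertices before $s_i$ on the path from $s_k$ lie in $V_0$ whenever they exist, and likewise in $H$. The situation is now symmetric in $G,H$.

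Say that $u\in V_0$ is \emph{matched} with $u'\in W_0$ if some $\gamma\in\Gamma$ satisfies $g(Su)=[g\gamma(Tu')]$ for all $g\in\Gamma$. Say that pair $i<k$ is matched if this holds with $s_i^*,t_i^*$ in place of $u,u'$. This correspondence is one-to-one, and $s_k$ is matched with $t_k$. In each step below we replace $T$ by $\gamma T$, so that $\gamma=1$ for the matched vertex $u$.

We use the following observation. Let $c\in V_0$, and suppose that the $H$-sets of $g(Sc)$ and $gg_j(Sc)$ differ by the exchange of $t_j,t_j^*$ and also elsewhere. They have a common neighbour, so they are long and nonadjacent. Thus $t_j\not\sim t_j^*$ by \eqref{eq:pairs}, and their codegree is two. Therefore
\begin{equation}\label{eq:observation}
 d(s_j)=d(t_j)=2,\quad\text{and the other two differing vertices are }y_j',z_j'.
\end{equation}

\emph{Step 2: if $u$ is matched with $u'$, each $c\in N(u)\cap V_0$ is matched with a neighbour of $u'$, with the same $\gamma$.}
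The points $g(Sc)$ are exactly the neighbours of $g(Su)$ that are neither equal nor adjacent to any $gg_j(Su)$. The same description holds in $H$. So $g(Sc)=[g(Tc_g)]$ with $c_g\in N(u')\cap W_0$. If $c_g\ne c_{gg_j}$, then \eqref{eq:observation} makes $u'$ a third common neighbour of $y_j',z_j'$. Hence $c_g$ is constant.

\emph{Step 3: enter a pair.}
Let $u\sim s_i$ be matched with $u'$. Suppose that $u=s_k$, or that $u$ has a matched neighbour $u_0\in V_0$ with $u_0\not\sim s_i$ and $u_0'\not\sim t_i$. We claim that pair $i$ is matched and $u'\sim t_i$.

The point $Z=Ss_i^*$ is adjacent to $Su$ and $g_i(Su)$, but to no other $g_j(Su)$. So it is $[Tt_i^*]$ or $[T-t_i+r+u']$ with $r\in N(t_i)\cap W_0$. If $u=s_k$, it is reached by a move of $t_k$ and has the first form. Otherwise, in the second form $Z$ is adjacent to $Z_0=[T-t_i+r+u_0']$. This point is adjacent to $Su_0$ and $g_i(Su_0)$, but to no other $g_j(Su_0)$. Since $u_0\not\sim s_i$, it equals $S-s_i+c+u_0$ with $c\in V_0$, which is not adjacent to $Z$. Thus $Z=[Tt_i^*]$. The same argument applies to every translate, proving the claim.

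\emph{Step 4: leave the pair.}
In the situation of Step~3, let $c\in N(s_i)\cap V_0$ with $c\ne u$. Comparing the neighbours of $gZ$ that are neither equal nor adjacent to any $gg_jZ$ with $j\ne i$, we obtain
\[
 g(Sc)=[gg_i^{\epsilon_g}(Tc_g)],\qquad \epsilon_g\in\{0,1\},\quad c_g\in(N(t_i)\cap W_0)-u'.
\]
The point $g(S-s_i+u+c)$ differs from $gZ$ and is adjacent to $g(Su)$, $gg_i(Su)$ and $g(Sc)$. It must be $[g(T-t_i+u'+c_g)]$. Hence $c_g=c_{gg_i}$, and $\epsilon_g=\epsilon_{gg_i}$ by injectivity. For $j\ne i$, apply \eqref{eq:observation}. A change of $c_g$ would make $t_i$ a third common neighbour of $y_j',z_j'$. A change of $\epsilon_g$ would give $t_i\sim t_j$, and hence $s_i\in\{y_j,z_j\}$. So $c_g,\epsilon_g$ are constant, and $c$ is matched with a neighbour of $t_i$.

\emph{Step 5: induction on distance.}
Suppose that the vertices and pairs within distance $\rho$ of $s_k$ are matched with those at the same distances from $t_k$, and conversely. If pair $i$ has distance $\rho+1$ in $G$, it has distance at least $\rho+1$ in $H$. The chosen shortest path therefore satisfies the hypothesis of Step~3. A vertex of $V_0$ at distance $\rho+1$ is handled by Step~2 or Step~4. Its partner has distance at most $\rho+1$, hence exactly $\rho+1$. By symmetry the induction continues.

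Thus $u\mapsto u'$, $s_i\mapsto t_i$, $s_i^*\mapsto t_i^*$ $(i<k)$ is a bijection. It preserves edges by Steps~2--4 and \eqref{eq:pairs}, so it is an isomorphism by \eqref{eq:edges}.
\end{proof}

A vertex is \emph{bare} if it is the middle of a path on $21$ vertices that all have degree two. Bare vertices are not paired.

\begin{proposition}\label{prop:bare}
If the bare vertices of $G$ form a large set, then $G\cong H$.
\end{proposition}
\begin{proof}
Choose $P=\{s_1,\dots,s_k\}$ consisting of bare vertices at mutual distance more than $30$, such that all lines through points within distance six of $P$ are good. These points have degree $2k$. So every vertex of $H$ within distance six of $P_H$ has degree at most $3k$. Only $O(n)$ pairs are joined by a path of length at most $13$ through vertices of such degrees. We may therefore assume that the $H$-tokens of $P$ have mutual distance more than $13$.

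The two moves of $s_i$ lead to points of codegree one, so they are moves of a single $H$-token $t_i$. Every $H$-token has a move. Hence the $t_i$ are distinct and have degree two, as do all vertices within distance six of them. Put $S=P-s_k$ and $T=\{t_1,\dots,t_{k-1}\}$. By Lemma~\ref{lem:transport}(a), the edges of $L$ at $P$ are plain. Their component lies in $L'_T$.

Suppose that a component of $L$ lies in $L'_T$ and contains $Sy=[Ty']$, where $y\sim s\in S$. Let $x,y,s,z,z_2,z_3$ be consecutive vertices of $G$. There are only $2k-3$ outer moves at $Sy$, and they include all moves of tokens in $T$. So $y'$ is adjacent to some $t\in T$. Let $x',y',t,z',z_2'$ be consecutive vertices of $H$.

Near $Sy$, in either graph, a point has degree $2k-2$ if two of its tokens are adjacent, and degree $2k$ otherwise. Comparing degrees of neighbours gives in turn
\[
 Sx=[Tx'],\qquad S-s+y+z=[T-t+y'+z'],\qquad Sz=[Tz'],\qquad Sz_2=[Tz_2'].
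\]
By Lemma~\ref{lem:transport}(a), an inner move of a token in $T$ at $Sz_2$ would be $t\to z'$. This leads to degree $2k-2$, whereas $d(Sz_3)=2k$. So the edge $Sz,Sz_2$ is plain, and its component also lies in $L'_T$.

Since $G$ is connected, $L=L'_T$. The resulting isomorphism $G-S\to H-T$ takes each $N(s)$ to some $N(t)$, and so extends to $G$.
\end{proof}

\section{Recognition of lines for three or more tokens}\label{sec:three}
\begin{definition}
A large set $A$ of unpaired vertices of $G$ is \emph{admissible} if $G-S$ is connected for every $S\subseteq A$, and one of the following holds.
\begin{enumerate}
\item[(A1)] The degrees of the vertices in $A$ are bounded.
\item[(A2)] Every vertex in $A\cup N(A)$ has degree more than $3k$.
\end{enumerate}
\end{definition}

A \emph{centre} of a point is an $H$-token adjacent to two of its other $H$-tokens. In the next two lemmas, $k\ge3$, $A$ is admissible, $S\subseteq A$, and $L=L_S$ is ordinary and has no plain edge. Put $D=\max_{s\in S}d(s)$.

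\begin{lemma}\label{lem:centres}
At least $\Omega(D)$ points of $L$ have a centre.
\end{lemma}
\begin{proof}
Call the components of $H[P_H]$ the \emph{clusters} of $P$.

\emph{Step 1: a cluster without inner moves.}
Suppose that some point of $L$ has such a cluster $C$. We show that (A2) fails and that some point of $L$ has a centre. Since $H$ is connected, a token of $C$ has a move, say $s\to y$ in $G$. Follow a path in $L$ to $Sy$. As long as no mover arrives next to $C$, Lemma~\ref{lem:transport} shows that $C$ remains a cluster without inner moves and that the same token makes $s\to y$. By Lemma~\ref{lem:block}(a), a mover arrives next to $C$ on the last edge at the latest.

Let $P\to P_1$ be the first such edge, with move $a\to a_1$ and $a_1\sim t\in C$. The move $t\to a_1$ is outer. By Lemma~\ref{lem:third}, only $a$ has inner moves at $P$. So every inner move of a stationary token at $P_1$ has target $a$. The edge is not plain, so such a move $q\to a$ exists, and $q\ne t$. It leads to a point with centre $a_1$.

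By Lemma~\ref{lem:block}(b), $P_1=Sy_1$ for some $y_1\in N(S)$. Under (A2) there are more than $2k$ inner moves at $P_1$, and one of them is $a_1\to a_2$ with $a_2\ne a$. After this move, $q\to a$ is still inner, while $t\to a_1$ is outer by Lemma~\ref{lem:hexagon}. This contradicts Lemma~\ref{lem:third} for the move $a_2\to a_1$.

Since $D$ is bounded under (A1), we may now assume that every cluster of every point of $L$ has an inner move.

\emph{Step 2: the points next to $S$.}
Let $s\in S$ and $y\in N(s)\setminus S$. Suppose that tokens $q_1,q_2$ in different clusters of $Sy$ have inner moves with different targets $r_1,r_2$. They span a square in $L$. Transport $s\to y$ along
\[
 [r_1q_2],\quad[r_1r_2],\quad[q_1r_2].
\]
No exception occurs, because $Sy=[q_1q_2]$ is not contained in the union of the ends of either edge. Apply Lemma~\ref{lem:block}(a) to the two edges of the square entering $Sy$. The token making $s\to y$ then belongs, at $Sy$, both to the cluster of $q_1$ and to that of $q_2$. This is impossible.

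So either $Sy$ has a single cluster, or all its inner moves have the same target $r$. In the first case it has a centre, because $k\ge3$. Under (A2) only the first case is possible, and we obtain at least $D-k\ge D/2$ points with a centre. Under (A1) one such point suffices. In the second case every cluster is adjacent to $r$. Moving a token from a smallest cluster to $r$ by an inner move then creates a centre.
\end{proof}

\begin{lemma}\label{lem:weight}
Every centre $w$ of a point of $L$ has $d(w)\le k(D+1)+2\sqrt n$, and
\[
 \sum_{P\in L}\ \sum_{w\text{ a centre of }P}\frac1{d(w)}=\Omega(1).
\]
\end{lemma}
\begin{proof}
Let $w$ be a centre of $P\in L$, adjacent to tokens $t_1,t_2$, and put $m=d(w)-k(D+1)$. A point of $L$ has at most $(k-1)D$ outer moves. So at every point of $L$ containing $w$, this token has more than $m$ inner moves. Let $P_e$ result from an inner move $w\to e$ at $P$.

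If both $t_1\to w$ and $t_2\to w$ are outer at $P_e$, two applications of Lemma~\ref{lem:third} show that only $e$ has inner moves there. Suppose this holds for two values of $e$. An inner move at $P$ of a token other than $w$ would be inner at one of the two points $P_e$, so there is none. Then $PP_e$ is plain, contrary to assumption.

Hence at least $m$ values of $e$ give a point $[P_H-t_i+e]\in L$ for some $i$. These points are distinct and have centre $w$. If $m>0$, moving $w$ once more gives at least $m^2/4$ distinct points of $L$. Thus $m\le2\sqrt n$.

If some centre has $d(w)\ge2k(D+1)$, its $m$ points contribute at least $1/2$ to the sum. Otherwise every term exceeds $1/(2k(D+1))$, and Lemma~\ref{lem:centres} applies.
\end{proof}

\begin{proposition}\label{prop:three}
If $k\ge3$ and $G$ has an admissible set $A$, then $G\cong H$.
\end{proposition}
\begin{proof}
After shrinking $A$, its degrees are all $o(n)$ or all $\Omega(n)$.

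\emph{Sublinear degrees.}
The centres in Lemma~\ref{lem:weight} have degree at most $\rho n$, where $\rho=o(1)$. A vertex $w$ is a centre of at most $d(w)^2n^{k-3}$ points. So the total weight of such centres, over all points, is at most $\rho n^{k-1}$. Each point lies on $k$ lines. By Lemma~\ref{lem:weight}, almost every $S\subseteq A$ therefore gives a line with a plain edge. By Ramsey's theorem and averaging, a positive proportion of the $k$-subsets of $A$ are cliques or independent sets. Proposition~\ref{prop:finish} applies to one of them.

\emph{Linear degrees.}
At most $\gamma n^2$ edges meet vertices of degree below $\gamma n$. For a small constant $\gamma$, we may therefore shrink $A$ so that each member has $\Omega(n)$ neighbours of degree at least $\gamma n$. Among a sufficiently large constant number of members, some two share $\Omega(n)$ such neighbours. By Ramsey's theorem and averaging, a positive proportion of the $k$-subsets of $A$ are cliques or independent sets in which every pair has this property. Choose one whose lines are good. It suffices to find a plain edge in each of these lines $L=L_S$.

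Take distinct $s_1,s_2\in S$. For each of $\Omega(n)$ common neighbours $y$, some line of $H$ contains $\Omega(n)$ of the edges of $L$ at $Sy$. Only $O(1)$ lines of $H$ contain $\Omega(n)$ points of $L$. So one line $L'_T$ contains $\Omega(n^2)$ edges $Sx,Sy$ with $y\sim s_1,s_2$. Each of the points $S-s_i+x+y$ and $h_t$ determines such an edge. Hence all but $O(n)$ of these edges have $S-s_i+x+y\notin L'_T$ for $i=1,2$, and $h_t\notin L$ for all $t\in T$.

On such an edge, $s_i\to y$ is a move of a stationary token $t_i$. By Lemma~\ref{lem:block}(a), $t_i\to a_1$ is a move of $s_i$. In particular $t_1\ne t_2$. By Lemma~\ref{lem:third}, only the mover has inner moves at $Sx$. The same holds at $Sy$, by Lemma~\ref{lem:transport}(a) and because no $h_t$ lies in $L$. The edge is plain.
\end{proof}

\section{Cartesian structure for two tokens}\label{sec:two}
Let $k=2$. Write $\delta_G(v)$ for the set of points $vy$ with $y\sim v$, and define $\delta_H(w)$ similarly. Call $v$ \emph{regular} if $d(v)\ge2$, the line $L_v$ is ordinary, and the following condition holds. Whenever $y,z\in N(v)$ and $yz$ is not clean, $y,z$ have a common neighbour $u\ne v$ with a good line. Each point that is not clean violates this condition for at most one $v$ with a good line.

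For regular $v$, put $L=L_v$ and $B=\delta_G(v)$. We use three facts.
\begin{enumerate}
\item[(B1)] Two points of $L$ have a common neighbour outside $L$ exactly when both lie in $B$. It is then unique and has no third neighbour in $L$. Every outer neighbour of a point of $B$ arises in this way.
\item[(B2)] Each point of $L\setminus B$ has $d(v)$ outer moves, and each component of $L$ meets $B$.
\item[(B3)] The $H$-sets of any two points of $B$ intersect.
\end{enumerate}
The first two are immediate in $F_k(G)$. If (B3) failed for $vy,vz$, the commuting square of $F_k(H)$ through $vy,yz,vz$ would have its fourth corner in $L$, contrary to Lemma~\ref{lem:wall}.

\begin{lemma}\label{lem:star}
If $v$ is regular, then $\delta_H(w)\subseteq B\subseteq L'_w$ for some $w\in V(H)$.
\end{lemma}
\begin{proof}
By (B3), the $H$-sets in $B$ form a triangle or a star.

\emph{The triangle case.}
Let $B=\{[ab],[bc],[ca]\}$. Its outer neighbours are $[au_a],[bu_b],[cu_c]$, where $u_a\sim b,c$ and so on. Suppose that $u_a\notin\{u_b,u_c\}$. Then $[bu_a],[cu_a]\in L\setminus B$. The point $[u_au_c]$ is adjacent to $[bu_a]$. It is also adjacent to $[cu_a]$ if $u_b=u_c$, and to $[bu_c]\in L$ otherwise. By (B1) it lies in $L$, so it is a third neighbour of $[au_a]$, a contradiction. By symmetry $u_a=u_b=u_c=u$.

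If $a$ has a neighbour $r\notin\{b,c,u\}$, then $[rb],[rc]\in L\setminus B$, and $[ru]\in L$ is a third neighbour of $[au]$. The same holds for $b,c$. So $L=B$ by (B2), which is impossible for large $n$.

\emph{The star case.}
Let $B=\{[wa]:a\in Y\}$, and suppose that $w$ has a neighbour $r\notin Y$. For $a\in Y$, the point $[ra]$ has only one neighbour in $B$, so it lies in $L\setminus B$. Let $R$ be the outer common neighbour of $[wa],[wb]\in B$. If $R=[wu]$ with $u\ne r$, then $[ru]\in L$ is a third neighbour of $R$. Hence $R=[wr]$ or $R=[ab]$.

Suppose that $R=[wr]$. Then $r\sim a,b$, and $w\not\sim a,b$ because $R$ is not adjacent to $[ra],[rb]$. A third member $c\in Y$ would require $[ac]$ to be the outer common neighbour of $[wa],[wc]$, and hence $w\sim a$. So $Y=\{a,b\}$. The common neighbour $[ab]$ of $[ra],[rb]$ lies in $L\setminus B$. It therefore has an outer move, say $a\to e$, with $e\ne r,w$. But (B1) puts $[we]$, $[re]$ and $[be]$ in $L$ in turn, a contradiction.

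Thus $R=[ab]$ for every pair, and $Y\subsetneq N(w)$. Write $vy=[wa]$, $vz=[wb]$ and $yz=[ab]$. If $yz$ is clean, evaluating $d(vy)+d(vz)-d(yz)$ in both graphs gives $d(v)=d(w)$, since $A(y,z)=A(a,b)$. Otherwise take $u$ as in the definition of regularity. Then $vu=[wc]$ for some $c$, and $\{uy,uz\}=\{[ca],[cb]\}$, because these are common neighbours of $vu,yz$. Their adjacencies to $vy$ give $A(v,u)=A(w,c)$. By \eqref{eq:degree},
\[
 d(vy)+d(vz)+2d(vu)-d(uy)-d(uz)=4d(v)-4A(v,u)=4d(w)-4A(w,c).
\]
In both cases $d(w)=d(v)=|Y|$, a contradiction. Hence $N(w)\subseteq Y$.
\end{proof}

\begin{lemma}\label{lem:product}
Suppose that $v$ is regular, and that every $w$ with $\delta_H(w)\subseteq L$ is a regular vertex of $H$. Then $L$ has a plain edge or $G\cong H$.
\end{lemma}
\begin{proof}
If $\delta_H(w)\subseteq L$, Lemma~\ref{lem:star} applied to $w$ gives $B\subseteq\delta_H(w)$, because two points determine at most one line. So there is exactly one such $w$, and $B=\delta_H(w)$. Put $Y=N(w)$. Call $y,z\in Y$ \emph{crossed} if $[yz]\in L$. For a crossed pair, the outer common neighbour of $[wy],[wz]$ has the form $[wu]$; otherwise it is $[yz]$.

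Suppose that no pair is crossed, and take $y\in Y$. The inner moves at $[wy]$ are exactly the moves of $y$. Since $\delta_H(y)\not\subseteq L$, some $a\sim y$ has $[ya]\notin L$. By Lemma~\ref{lem:transport}(a), the edge $[wy],[wa]$ is plain. Assume from now on that a crossed pair exists.

\emph{Step 1: the crossed pairs form a complete bipartite graph.}
We first show that
\begin{equation}\label{eq:crossed}
 \text{if $y,z$ are crossed and $a\ne w$ is adjacent to $w$ or $y$, then $[ay],[az]$ are not both in $L$.}
\end{equation}
Let $[wu]$ be the outer common neighbour. Its neighbour $[yu]$ lies outside $L$. If \eqref{eq:crossed} fails, then $a\ne u$ and $[au]\in L$. If $a\sim w$, this is a third neighbour of $[wu]$. If $a\sim y$, then $[yu]$ is a common neighbour of $[au],[yz]$. Both contradict (B1).

Let $c(y)$ count the vertices crossed with $y$. This is the number of outer moves of $y$ at $[wy]$, and by transport also at $[yz]$ for each $z$ crossed with $y$. So (B2) gives $c(y)+c(z)=|Y|$ for every crossed pair. By \eqref{eq:crossed} there is no crossed triangle. Hence the vertices crossed with $y$ and those crossed with $z$ partition $Y$ into sets $Y_1,Y_2$, neither containing a crossed pair. The same identity shows that all pairs between them are crossed.

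\emph{Step 2: construct the factors.}
Let $C=\{a:[wa]\in L\}$. For $a\in C$, put $I(a)=\{y\in Y-a:[ya]\in L\}$. Then $I=Y_2$ on $Y_1$, and $I=Y_1$ on $Y_2$. For an edge $aa_1$ of $H[C]$, transport gives $I(a)-a_1=I(a_1)-a$. Suppose that $I(a)=Y_2$. If $a_1\notin Y_2$, then \eqref{eq:crossed} excludes $a\in I(a_1)$, so $I(a_1)=Y_2$.

If $a_1\in Y_2$, the identity forces $Y_1=\{a\}$ and $Y_2=\{a_1\}$. Any other neighbour $a_2\in C$ of $a$ has $I(a_2)=\{a_1\}$ by the previous case. Yet $[aa_2]$ is a common neighbour of $[wa_2],[a_1a_2]$ and so lies in $L$. Thus $a$ has no other neighbour in $C$, and neither has $a_1$. Transport and (B2) then give $L=\{[wa],[wa_1],[aa_1]\}$, which is impossible.

Let $C_i$ be the union of the components of $H[C]$ meeting $Y_i$. We have shown that $I=Y_2$ on $C_1$, and symmetrically $I=Y_1$ on $C_2$. So $C_1,C_2$ are disjoint and no edge joins them. Put $H_i=H[C_i+w]$.

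\emph{Step 3: identify the product.}
We claim that $(a,b)\mapsto[ab]$ is an isomorphism from $(H_1\sq H_2)-(w,w)$ onto $L$. It is injective. For $a\in C_1$ and $b\in C_2$, let $a^-,b^-$ be their neighbours on shortest paths to $w$ in $H_1,H_2$. If both equal $w$, then $a,b$ are crossed. Otherwise $[ab]$ is a common neighbour of the long pair $[a^-b],[ab^-]$. By induction, (B1) and (B3), every $[ab]$ lies in $L$.

Now let $a\to r$ be inner at the image of $(a,b)$. We show that $r\in V(H_1)$. This is clear if $b=w$ or $r=w$. If $a=w$, then $r\in I(b)=Y_1$. Otherwise $r\notin V(H_2)$, so the move stays inner as $b$ travels to $w$ in $H_2$, and $r\in C_1$. The other coordinate is symmetric. Thus the image has only the product edges and is closed under inner moves. It contains $B$, so it equals $L$ by (B2). Sending $(w,w)$ to $v$ now gives $G\cong H_1\sq H_2$.

Finally, apply Steps~1--3 with $G,H$ exchanged. Two points of $B$ are crossed exactly when the third sides of the triangles they span in $G$ and in $H$ are different points. This condition is symmetric. The factors are determined by $B$, this relation and the graph $L_v\cap L'_w$, so they are the same. Hence $H\cong H_1\sq H_2$ as well.
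\end{proof}

The map in Step~3 is the restriction to one line of a coordinate exchange from \cite{cartesian}. Filling rectangles to recognize a product is also the method of \cite[Section~8]{two}.

\begin{proposition}\label{prop:two}
If $k=2$ and $G$ has an admissible set $A$, then $G\cong H$.
\end{proposition}
\begin{proof}
Suppose that one root, say $G$, has a large set of leaves. For almost every pair $P$ of leaves, both lines through $P$ are ordinary. Since $d(P)=2$, its $H$-tokens have bounded degree, and so are almost always nonadjacent. The unique edge at $P$ in each line is then plain by Lemma~\ref{lem:transport}(a). Proposition~\ref{prop:finish} applies.

By this and Proposition~\ref{prop:twins}, we may assume that almost all vertices of both roots are regular. Each $w$ satisfies $\delta_H(w)\subseteq L_v$ for at most two vertices $v$. So Lemma~\ref{lem:product} applies to almost every $v\in A$. Take two such vertices. Either that lemma gives $G\cong H$, or both lines have plain edges and Proposition~\ref{prop:finish} applies.
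\end{proof}

\section{Completion of the stability theorem}\label{sec:completion}
\begin{lemma}\label{lem:choice}
Along a subsequence, $G$ has a large set of paired vertices, a large set of bare vertices, or an admissible set.
\end{lemma}
\begin{proof}
Assume that $o(n)$ vertices are paired. They can be removed from any set constructed below.

Suppose first that $o(n)$ vertices have degree at most $3k$. Bankevich and Karpov \cite[Theorem~1]{leaves} proved that a connected graph of order at least two with $m$ vertices of degree other than two has a spanning tree with at least $(m-2)/4+2$ leaves. Take these leaves, and remove the $o(n)$ vertices that have degree at most $3k$ or a neighbour of such degree. The remaining set is admissible of type (A2).

Otherwise at least $\eta n$ vertices have degree at most $3k$, for a constant $\eta>0$. Fix a constant $M\ge3k$ that is large in terms of $\eta$. Choose a maximal independent set $A$ of vertices of degree at most $M$ such that $G'=G-A$ is connected. If $A$ is large, we have type (A1). So assume $|A\cup N(A)|=o(n)$. By maximality, every vertex of degree at most $M$ outside $A\cup N(A)$ is a cut vertex of $G'$.

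Call a block of $G'$ \emph{special} if it has more than $M$ vertices or contains a vertex that is not a cut vertex. In a block of order at most $M$, such a vertex lies in $N(A)$. So there are $\ell\le n/M+o(n)$ special blocks, and they include all leaves of the block--cut tree. Mark the special blocks and all nodes of degree at least three in this tree. The marked nodes have total degree $O(\ell)$, so only $O(\ell)$ nodes lie within distance $50$ of them; the implied constants are absolute.

An unmarked block is a single edge. Hence each cut vertex farther from the marked nodes is bare in $G'$. For large $M$ there are at least $\eta n/2$ of these. All but $o(n)$ of their paths avoid $N(A)$, so the bare vertices of $G$ form a large set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no $c_k,n_k$ exist, there is a sequence of nonisomorphic connected pairs satisfying \eqref{eq:setting}. Lemma~\ref{lem:choice} and Propositions~\ref{prop:twins}, \ref{prop:bare}, \ref{prop:three} and~\ref{prop:two} show that some pair in it is isomorphic, a contradiction. For $k=2$ and each of the finitely many remaining orders $n\ge3$, nonisomorphic roots give edit distance at least one by \cite[Theorem~1.1]{two}. Decreasing $c_2$ covers these orders.
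\end{proof}

\section{Disconnected roots}
\begin{proof}[Proof of Theorem~\ref{thm:disconnected}]
For a polynomial $f=\sum f_iz^i$ with nonnegative integer coefficients, let $Q(f)$ be the disjoint union of $f_i$ copies of the $i$-cube, over all $i$. It has $f(2)$ vertices, and $Q(f)\sq Q(g)\cong Q(fg)$. Write $(2-z)^j=f-g$, where $f$ contains the even powers and $g$ the odd powers. Then $f(2)=g(2)=a$, where $a=4^j/2$. Put
\[
 m=64j,\qquad R=Q\bigl((2+z)^m\bigr),\qquad G=R\sqcup Q(f),\qquad H=R\sqcup Q(g).
\]
These graphs have order $n=4^m+a$, and they are nonisomorphic because $f\ne g$.

Moves preserve the number of tokens in each component of the root. The configurations inside $R$ give $F_k(R)$ in both token graphs. Consider next the configurations of $G$ with one token in $Q(f)$ and the others in distinct components of $R$. They form a union of cubes. Taking $(k-1)!$ copies of this union gives $Q(f)\sq R^{\sq(k-1)}$, except for components of total order $O(a2^mn^{k-2})$. All remaining configurations also number $O(a2^mn^{k-2})$. The same statements hold for $H$.

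Put $\ell=(k-1)m$ and write $(2-z)^j(2+z)^\ell=\sum b_iz^i$. After isomorphic components of $F_k(G)$ and $F_k(H)$ have been paired, the number of vertices left is
\[
 O\Bigl(a2^mn^{k-2}+\sum_i|b_i|2^i\Bigr).
\]
At $z=2e^{2\mathrm i\theta}$, the polynomial has modulus
\[
 4^{j+\ell}|\sin\theta|^j|\cos\theta|^\ell\le4^{j+\ell}(j/\ell)^{j/2}\le2^{-j}n^{k-1}.
\]
By Cauchy's estimate, each $|b_i|2^i$ is at most $2^{-j}n^{k-1}$. The term $a2^mn^{k-2}$ is smaller than this bound. There are $O(\log n)$ coefficients, and both token graphs have maximum degree $O(\log n)$. Editing all edges in the unpaired components therefore gives
\[
 \ed(F_k(G),F_k(H))=O\bigl(2^{-j}n^{k-1}\log^2n\bigr)=O\bigl(n^{k-1-1/128}\log^2n\bigr).
\]
For large $j$ this is at most $n^{k-1-1/129}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{leaves} A.~Bankevich and D.~Karpov, \emph{Bounds of a number of leaves of spanning trees}, arXiv:1111.3266.
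\bibitem{bollobas} B.~Bollob\'as, \emph{On generalized graphs}, Acta Math.\ Acad.\ Sci.\ Hungar.\ 16 (1965), 447--452.
\bibitem{tensor} J.~Brakensiek and S.~Davies, \emph{Robust factorizations and colorings of tensor graphs}, arXiv:2207.08913.
\bibitem{tokens} R.~Fabila-Monroy, D.~Flores-Pe\~naloza, C.~Huemer, F.~Hurtado, J.~Urrutia and D.~R.~Wood, \emph{Token graphs}, Graphs Combin.\ 28 (2012), 365--380.
\bibitem{twincuts} R.~Fabila-Monroy, S.~G.~G\'omez-Galicia, D.~Gregorio-Longino, T.~I.~Hoekstra-Mendoza and A.~Trujillo-Negrete, \emph{On the automorphisms of token graphs generated by $2$-cuts with the same neighbours}, arXiv:2408.04059.
\bibitem{untwisting} R.~Fabila-Monroy, S.~G.~G\'omez-Galicia and A.~L.~Trujillo-Negrete, \emph{Automorphisms of token graphs that send $4$-cycles generated by two edges to cycles generated by a $4$-cycle and two tokens}, arXiv:2609.25529.
\bibitem{free} R.~Fabila-Monroy and A.~L.~Trujillo-Negrete, \emph{Connected ($C_4$,diamond)-free graphs are uniquely reconstructible from their token graphs}, arXiv:2207.12336.
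\bibitem{approx} M.~Hellmuth, W.~Imrich and T.~Kupka, \emph{Partial star products: a local covering approach for the recognition of approximate Cartesian product graphs}, arXiv:1303.6803.
\bibitem{almost} Y.~Luo, \emph{Almost every graph is reconstructible from its token graphs}, arXiv:2608.22094.
\bibitem{two} Y.~Luo and H.~Hu, \emph{Reconstruction and symmetry of two-token graphs}, arXiv:2610.14135.
\bibitem{cartesian} J.~Zhang, J.-X.~Zhou, Y.-T.~Li and Y.~S.~Kwon, \emph{The automorphisms of $2$-token graphs}, Appl.\ Math.\ Comput.\ 446 (2023), 127872.
\end{thebibliography}

\end{document}
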